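\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\dist}{dist}

\title{A short counting proof of the lower bounds\\ for Cops and a Fast Robber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mehrabian proved that $\Omega(d^t)$ cops are needed to catch a robber of speed $t$ in a $d$-regular graph of girth larger than $2t+2$. We give a simpler proof, in which no strategy for the robber is designed. We fix the cops' strategy and count the walks that survive it, using a single recurrence. The proof needs only minimum degree $d$ and gives the better bound $(d-1)^t/(et)$. Applied to a de Bruijn graph with a checksum, the same count gives connected $n$-vertex graphs that need $\Omega(n^{t/(t+1)})$ cops. This recovers Mehrabian's bounds $\Omega(n^{2/3})$ and $\Omega(n^{4/5})$, and their extension by Alon and Mehrabian, without cages or codes.
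\end{abstract}

\section{Introduction}

The game is played on a finite connected graph $G$. The cops choose their starting vertices, and then the robber chooses hers. The two sides then alternate, with the cops moving first. Each cop moves along at most one edge. The robber moves along at most $t$ edges and may not enter a vertex occupied by a cop. The cops win if one of them reaches the robber. Let $c_t(G)$ be the least number of cops that have a winning strategy, and let $f_t(n)$ be the maximum of $c_t(G)$ over connected $n$-vertex graphs. The case $t=1$ is the classical game; the fast robber is due to Fomin et al.~\cite{FGKNS}.

\paragraph{Previous results.}
Frieze, Krivelevich and Loh~\cite{FKL} proved $f_t(n)=\Omega(n^{(t-3)/(t-2)})$ for $t\ge3$. Mehrabian~\cite{M} proved that $c_t(G)=\Omega(q^t)$ if $G$ is $(q+1)$-regular with girth larger than $2t+2$. His precise bound is
\begin{equation}\label{old}
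c_t(G)\ge\frac{\alpha(1-\alpha)q^{2t}}{2(t+2)(q+1)^t},
\end{equation}
where $t\le q+1$, $0<\alpha<1$, and $\alpha q^t$ is an integer. From known bounds on cages he deduced $f_t(n)=\Omega(n^{2/3})$ for $t\ge2$ and $f_t(n)=\Omega(n^{4/5})$ for $t\ge4$. Alon and Mehrabian~\cite{AM} extended his argument to Cayley graphs built from BCH codes, and obtained $f_t(n)=\Omega(n^{t/(t+1)})$ for every fixed $t$. These are the best bounds, and the simplest proofs of them, that I know of.

\paragraph{What is new.}
The main contribution is a simpler proof of Mehrabian's theorem, in the following stronger form.

\begin{theorem}\label{girth}
Let $t,q\ge1$ be integers. If $G$ is connected, with minimum degree at least $q+1$ and girth larger than $2t+2$, then $c_t(G)>q^t/(et)$.
\end{theorem}

The right side of \eqref{old} is less than $q^t/(8(t+2))$. So Theorem~\ref{girth} implies \eqref{old}, and it assumes neither regularity nor $t\le q+1$.

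The earlier argument keeps the robber on \emph{safe} vertices, those with many unguarded escape paths. It considers the second generation of paths that leave all her possible destinations. It bounds, by cases, how many of these contain a given vertex, then bounds how many a cop can guard, and finally averages to find a safe destination. All of these steps are replaced here by one observation: when a walk first comes next to a cop, that cop determines its last $t$ steps.

The bounds in terms of $n$ follow from the same count and an elementary construction.

\begin{theorem}\label{order}
Let $t,q\ge1$ and $n\ge12q^{t+1}$ be integers. Then $f_t(n)>q^t/(et)$. In particular, $f_t(n)\ge n^{t/(t+1)}/(33t)$ when $n$ is large in terms of $t$.
\end{theorem}

This contains both of Mehrabian's bounds on $f_t(n)$ and the theorem of Alon and Mehrabian. The exponents in Theorems~\ref{girth} and~\ref{order} are theirs. Section~\ref{larger}, which is not needed for either theorem, extends the count to larger girth. The only outside results used are K\H{o}nig's infinity lemma and, for Theorem~\ref{order}, Bertrand's postulate.

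\paragraph{Sources of the ideas.}
The style of counting is Rosenfeld's~\cite{R1}. For games on nonrepetitive words, the device of fixing the opponent's strategy and proving that some play survives it was used by Pegden~\cite{P}, by Grytczuk, Kozik and Micek~\cite{GKM}, and, together with this style of counting, by Rosenfeld~\cite{R2}. I have not seen it applied to cop numbers. Starting all cops at one vertex is standard, and is done in~\cite{M}. Non-backtracking robbers appear in the weighting arguments of \cite{BKL,BHMS} for the classical game, and an optimization similar to ours produces the factor $e$ in~\cite{BHMS}.

\section{Proof of Theorem~\ref{girth}}\label{main}

Write $N[\cdot]$ for the closed neighbourhood of a vertex or a set. A walk is \emph{non-backtracking} if it never immediately retraces an edge.

\paragraph{Step 1: routes.}
The girth assumption gives:
\begin{itemize}
\item[$(*)$] From any vertex to any vertex there is at most one non-backtracking walk of length at most $t+1$.
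\end{itemize}
Indeed, the union of two such walks would contain a cycle of length at most $2t+2$.

Fix a path $uvx_0$. A \emph{route} is a walk $x_0x_1\dots$ such that $uvx_0x_1\dots$ is non-backtracking. Routes have three properties.
\begin{itemize}
\item[(R1)] Every finite route extends by one edge to at least $q$ routes.
\item[(R2)] No route of length less than $t$ ends in $N[u]$.
\item[(R3)] Given a vertex $c$, a route $x_0\dots x_{j-t}$ extends to at most one route $x_0\dots x_j$ with $c\in N[x_j]\setminus\{x_{j-1}\}$.
\end{itemize}
Property (R1) is the degree assumption. For (R2), apply $(*)$ to $uvx_0\dots x_j$, whose length lies between $2$ and $t+1$ when $j<t$. For (R3), apply $(*)$ to the walk $x_{j-t}\dots x_j$, followed by $c$ if $c\ne x_j$.

\paragraph{Step 2: fix the cops' strategy.}
Suppose that $k\le q^t/(et)$ cops have a winning strategy, and fix one. We may assume that they all start at $u$, since they can first walk from $u$ to any starting position they prefer.

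Let the robber start at $x_0$ and follow a route, $t$ edges per turn. Put $C_0=\{u\}$, and let $C_m$ be the set of vertices occupied by the cops after their $m$th move. (To define $C_m$ for every route, let the cops stand still once she is caught or blocked.) Then $C_{m+1}\subseteq N[C_m]$, and $C_{m+1}$ depends only on $x_0\dots x_{mt}$. Call a route \emph{good} if each of its vertices $x_i$ satisfies
\[
x_i\notin N[C_{\lfloor i/t\rfloor}].
\]
On an infinite good route, $x_{mt},\dots,x_{(m+1)t}$ all avoid $C_{m+1}$, for every $m\ge0$. The robber is then never caught or blocked, a contradiction. Let $g_j$ be the number of good routes of length $j$, with $g_j=0$ for $j<0$. By K\H{o}nig's lemma, it suffices to show that $g_j>0$ for all $j\ge0$.

\paragraph{Step 3: count.}
By (R2), all routes of length less than $t$ are good; in particular $g_0=1$. We claim that
\begin{equation}\label{rec}
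g_j\ge q\,g_{j-1}-k\,g_{j-t}\qquad(j\ge1).
\end{equation}
By (R1), the good routes of length $j-1$ have at least $qg_{j-1}$ extensions $x_0\dots x_j$. If such an extension is not good, then $j\ge t$ and $N[x_j]$ contains some $c\in C_{\lfloor j/t\rfloor}$. Here $c\ne x_{j-1}$, because $c$ lies in $N[C_{\lfloor (j-1)/t\rfloor}]$ and $x_{j-1}$ does not. There are at most $g_{j-t}$ choices for $x_0\dots x_{j-t}$. This segment determines $C_{\lfloor j/t\rfloor}$, which leaves at most $k$ choices for $c$. By (R3) these choices determine the extension. This proves~\eqref{rec}.

Put $\beta=q/(1+1/t)$. Since $(1+1/t)^t<e$, we have $k\le\beta^t/t$. We show by induction that $g_j\ge\beta g_{j-1}$ for all $j\ge1$. The earlier cases give $\beta^{t-1}g_{j-t}\le g_{j-1}$ (trivially so if $j<t$), and then \eqref{rec} gives
\[
g_j\ge (q-\beta/t)\,g_{j-1}=\beta g_{j-1}.
\]
Hence $g_j\ge\beta^j>0$. \qed

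\section{Proof of Theorem~\ref{order}}

Steps 2 and 3 use only that $G$ is connected and that the routes form a nonempty family of walks from $x_0$, closed under taking initial segments and satisfying (R1)--(R3). So it suffices to construct such a graph and such a family on $n$ vertices. The construction combines the de Bruijn shift with the equation of a line over $\mathbb Z_p$.

By Bertrand's postulate there is a prime $p$ with $2q<p<4q$. Define a digraph on $\{1,\dots,q\}^t\times\mathbb Z_p\times\mathbb Z_3$ by the arcs
\[
(a_1,\dots,a_t;\ \sigma;\ \ell)\ \to\ (a_2,\dots,a_t,b;\ \sigma+a_1b;\ \ell+1),
\qquad b\in\{1,\dots,q\}.
\]
It has $3pq^t\le n-3$ vertices. Fix a vertex $x_0$ and take its component in the underlying undirected graph. Attach a path of new vertices at $x_0$ to obtain a connected graph $G$ with exactly $n$ vertices, and let $u$ be the far end of this path. The \emph{routes} are the directed walks from $x_0$. Property (R1) is clear, and (R2) holds because $N[u]$ consists of new vertices.

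To check (R3), let $x_{j-t}=(a_1,\dots,a_t;\sigma;\ell)$, and let $b_1,\dots,b_t$ be the next $t$ letters appended. Then
\begin{align*}
x_{j-1}&=\bigl(a_t,b_1,\dots,b_{t-1};\ \sigma+\textstyle\sum_{i<t}a_ib_i;\ \ell+t-1\bigr),\\
x_j&=\bigl(b_1,\dots,b_t;\ \sigma+\textstyle\sum_{i\le t}a_ib_i;\ \ell+t\bigr).
\end{align*}
We must show that a vertex $c\in N[x_j]\setminus\{x_{j-1}\}$ determines $b_1,\dots,b_t$. If $c$ is a new vertex, then $x_j=x_0$ and we are done. Otherwise write $c=(z_1,\dots,z_t;\tau;\ell')$. The residue $\ell'$ tells us which of the following cases holds.
\begin{itemize}
\item If $c=x_j$, then $(b_1,\dots,b_t)=(z_1,\dots,z_t)$.
\item If $x_j\to c$, then $(b_2,\dots,b_t)=(z_1,\dots,z_{t-1})$ and
\[
(a_1+z_t)\,b_1\equiv\tau-\sigma-\textstyle\sum_{i>1}a_ib_i\pmod p.
\]
Since $0<a_1+z_t<p$, this determines $b_1$.
\item If $c\to x_j$, then $(b_1,\dots,b_{t-1})=(z_2,\dots,z_t)$ and
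\[
(a_t-z_1)\,b_t\equiv\tau-\sigma-\textstyle\sum_{i<t}a_ib_i\pmod p.
\]
If $z_1=a_t$, these equations say that $c=x_{j-1}$, which is excluded. So $0<|a_t-z_1|<p$, and $b_t$ is determined.
\end{itemize}
Thus (R3) holds, and $c_t(G)>q^t/(et)$. For the last assertion of the theorem, take $q=\lfloor(n/12)^{1/(t+1)}\rfloor$ and note that $12e<33$. \qed

\section{Larger girth}\label{larger}

Bradshaw, Hosseini, Mohar and Stacho~\cite[Theorem 1.1]{BHMS} proved that $c_1(G)>q^h/(eh)$ if $G$ has minimum degree $q+1$ and girth larger than $4h$. Their theorem and Theorem~\ref{girth} are the cases $t=1$ and $h=1$ of the following statement, whose other cases appear to be new.

\begin{theorem}
Let $t,h,q\ge1$ be integers. If $G$ is connected, with minimum degree at least $q+1$ and girth larger than $2h(t+1)$, then $c_t(G)>q^{ht}/(eht)$.
\end{theorem}

\begin{proof}
Now $(*)$ holds for walks of length at most $ht+h$. Fix a non-backtracking walk of length $h+1$ from a vertex $u$ to a vertex $x_0$, and let the routes be its non-backtracking continuations. Suppose that $k\le q^{ht}/(eht)$ cops win. Define $C_m$ as in Step~2, with $C_m=\{u\}$ for $m<0$, and put $D_i=C_{\lfloor i/t\rfloor-h+1}$. Call a route good if $\dist(x_i,D_i)>h$ for each of its vertices $x_i$. This implies $x_i\notin N[C_{\lfloor i/t\rfloor}]$, so again it suffices to find good routes of every length.

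For $j<ht$ we have $D_j=\{u\}$, and by $(*)$ every route of length $j$ is good. For $j\ge ht$, the segment $x_0\dots x_{j-ht}$ determines $D_j$. Suppose that a route first fails to be good at $x_j$, say with $\dist(x_j,c)\le h$ and $c\in D_j$. Since $D_j\subseteq N[D_{j-1}]$, we have $\dist(x_{j-1},c)\ge h$, so a shortest path from $x_j$ to $c$ avoids $x_{j-1}$. Appending this path to $x_{j-ht}\dots x_j$ gives a non-backtracking walk of length at most $ht+h$. By $(*)$, this walk is determined by $x_{j-ht}$ and $c$. Hence $g_j\ge qg_{j-1}-kg_{j-ht}$, and the induction in Step~3 applies with $ht$ in place of $t$.
\end{proof}

\end{document}
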